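\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\orpr}[2]{\langle#1,#2\rangle}
\newcommand{\half}{\tfrac12}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Dimensions of normal Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable normal Moore space with $\dim\neq\Ind$ exists if and only if
there is an uncountable $Q$-set. A non-separable example is consistent with
the Generalized Continuum Hypothesis.
\end{abstract}
\maketitle

\section*{Introduction}

By the Kat\v{e}tov--Morita theorem every metrizable space satisfies
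$\dim=\Ind$. Among the closest relatives of the metrizable spaces are the
normal Moore spaces. A \emph{Moore space} is a regular space with a
\emph{development}: a sequence of open covers such that the stars of each
point form a local base at that point. Normal Moore spaces are perfectly
normal, and Bing~\cite{Bing} showed that collectionwise normality suffices to
make them metrizable. Does the Kat\v{e}tov--Morita theorem hold for all normal
Moore spaces? Leibo~\cite[Question~2]{Leibo} lists this as an open problem.
The corresponding statement for $\ind$ already fails for metrizable spaces,
by Roy's example~\cite{Roy}.

The closest earlier results concern spaces with a countable network.
Delistathis and Watson~\cite{DW} used the Continuum Hypothesis to obtain such
a space with $\dim=1$ and $\ind\ge2$. Dow and Hart~\cite{DH} worked from
Martin's Axiom for $\sigma$-centered partial orders, and
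Charalambous~\cite{Ch} gave an example in ZFC. None of these is a Moore space,
because Lindel\"of Moore spaces are metrizable.

We give a consistent negative answer. A \emph{$Q$-space} is a metrizable space
all of whose subsets are $F_\sigma$-sets, and a \emph{$Q$-set} is a $Q$-space
contained in the real line. A space is \emph{$\sigma$-discrete} if it is a
countable union of discrete subspaces.

\begin{theorem}
If there is a $Q$-space that is not $\sigma$-discrete, then there is a normal
Moore space $X$ with $\dim X=1$ and $\ind X=\Ind X=2$. If the $Q$-space is
separable, then $X$ can be taken separable.
\end{theorem}

Some hypothesis is needed, and in the separable case ours is the exact one.

\begin{corollary}\leavevmode
\begin{enumerate}
\item There is a separable normal Moore space with $\dim\neq\Ind$ if and only
if there is an uncountable $Q$-set. In particular there is one if Martin's
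Axiom for $\sigma$-centered partial orders holds and
$\mathfrak c>\aleph_1$.
\item It is consistent with GCH that some normal Moore space has $\dim=1$ and
$\ind=\Ind=2$.
\item If the existence of a strongly compact cardinal is consistent, then ZFC
does not decide whether $\dim=\Ind$ holds for all normal Moore spaces.
\end{enumerate}
\end{corollary}

The central idea is taken from~\cite{DH}, which builds on~\cite{DW}. One
refines a topology by making uncountably many copies of Kuratowski's
function~\cite{Ku} continuous, in such a way that the copies do not interfere
and every relevant boundary contains an arc or a set that behaves like
Kuratowski's graph. The way we obtain normality from a $Q$-space goes back to
Bing~\cite{Bing}.

Two things have to be done differently. In~\cite{DH} there is one copy of the
function for each of $\mathfrak c$ many boundaries, whereas we may have only
$\aleph_1<\mathfrak c$ copies. We therefore fix all copies in advance, and
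show that each boundary is caught by almost all of the copies that reach it.
Secondly, a cosmic space is automatically normal, and ours is not. To secure
normality we let the copies depend \emph{monotonically} on their parameter.
This same feature forces the boundaries to meet them.

Section~\ref{sec.functions} introduces the functions and
Section~\ref{sec.Y} the topology they generate. The example is defined in
Section~\ref{sec.plan}, where the Theorem is reduced to two statements. These
are proved in Sections~\ref{sec.execution} and~\ref{sec.dim}. The last section
derives the Corollary.

We use the following standard facts. For (F1) and (F2) see
\cite[Sections 2.2, 2.3 and 3.2]{EngD}, and for (F3) see
\cite[Section~5.2]{EngG}.
\begin{itemize}
\item[(F1)] In perfectly normal spaces $\Ind$ satisfies the countable closed
sum theorem and the inequality $\Ind(A\cup B)\le\Ind A+\Ind B+1$. If $Z$ is a
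subspace with $\Ind Z\le0$, then between any two disjoint closed sets there is
a partition that misses~$Z$.
\item[(F2)] A normal space has $\dim\le1$ if and only if for any two pairs of
disjoint closed sets there are disjoint partitions, one for each pair.
\item[(F3)] A perfectly normal space is countably paracompact, and its product
with $[0,1]$ is normal.
\end{itemize}

\section{Kuratowski functions with a parameter}\label{sec.functions}

\subsection{The parameters}

For an infinite cardinal $\kappa$ we give $\kappa^\omega$ the product of the
discrete topologies and the lexicographic order. For $u\in\kappa^{<\omega}$ we
write $|u|$ for its length, and we call
$[u]=\{r\in\kappa^\omega:u\subseteq r\}$ a \emph{cylinder} of length~$|u|$.
Cylinders are convex, so if $r\notin[u]$ then either $r<[u]$ or $r>[u]$.

\begin{proposition}\label{prop.Q}
If there is a $Q$-space $M$ that is not $\sigma$-discrete, then there is one
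that is a subspace of some $\kappa^\omega$. If $M$ is separable, we can take
$\kappa=\omega$.
\end{proposition}

\begin{proof}
For each $n$ take a $\sigma$-discrete open cover of $M$ of mesh less than
$2^{-n}$, and shrink it to a partition~$\mathcal P_n$ of $M$ into arbitrary
sets. This partition is a $\sigma$-discrete family, and it is countable if $M$
is separable. Index all $\mathcal P_n$ by subsets of one cardinal~$\kappa$.
Let $h(x)(n)$ be the index of the member of $\mathcal P_n$ that contains~$x$.
Then $h$ is injective and $h^{-1}$ is continuous, so $h[M]$ is a $Q$-space.

Suppose $h[M]$ is $\sigma$-discrete. Then it is a countable union of sets $A$,
each meeting every cylinder of some fixed length $n$ in at most one point.
The set $h^{-1}[A]$ meets every member of the $\sigma$-discrete cover
$\{P_0\cap\dots\cap P_{n-1}:P_j\in\mathcal P_j\}$ in at most one point, so it
is $\sigma$-discrete. Hence so is $M$, a contradiction.
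\end{proof}

From now on $Q\subseteq\kappa^\omega$ is a $Q$-space that is not
$\sigma$-discrete.

\subsection{The tree}

A \emph{label} is a triple
$$
\lambda=(u,e,i)\in\Lambda=\kappa^{<\omega}\times\{0,1\}\times\{0,1,2\}.
$$
The components of a label $\lambda_l$ will be written $u_l$, $e_l$ and $i_l$.
The third component plays no role before Section~\ref{sec.plan}.
Put $T=\Lambda^{<\omega}$ and $G=\Lambda^\omega$; concatenation is denoted by
juxtaposition. The \emph{shape} of $s\in T$ is the sequence obtained by
replacing each $u$ in~$s$ by~$|u|$. There are countably many shapes.

Put $P_s=\{s\}\times Q$ and $P=\bigcup_{s\in T}P_s$, and let $Y=P\cup G$. For
$s\in T$ let
$$
Y_s=\bigcup\{P_{s'}:s\subseteq s'\}\cup\{x\in G:s\subseteq x\}.
$$
Thus $Y_s$ is the disjoint union of $P_s$ and the sets $Y_{s\lambda}$, where
$\lambda\in\Lambda$.

\subsection{The functions}

For $s\in T$ and $r\in Q$ we define $f_{s,r}:Y_s\to[0,1]$. For $(s,q)\in P_s$,
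and for $y\in Y_{s\lambda}$ with $\lambda=(u,e,i)$, we set
$$
f_{s,r}(s,q)=
\begin{cases}0&\text{if }r<q,\\ \half&\text{if }r=q,\\ 1&\text{if }r>q,
\end{cases}
\qquad
f_{s,r}(y)=
\begin{cases}0&\text{if }r<[u],\\
\half\bigl(e+f_{s\lambda,r}(y)\bigr)&\text{if }r\in[u],\\
1&\text{if }r>[u].
\end{cases}
$$
The recursion terminates unless $y=s\lambda_1\lambda_2\ldots\in G$ and
$r\in[u_l]$ for all~$l$. In that case we put $f_{s,r}(y)=\sum_l e_l2^{-l}$,
which is consistent with the displayed formula.

We say that $s'=s\lambda_1\ldots\lambda_k$ \emph{follows $r$ from~$s$} if
$r\in[u_l]$ for all $l\le k$; here $k=0$ is allowed. On the points $(s',r)$
with $s'$ following~$r$, and on their limits in~$G$, the function $f_{s,r}$ is
a version of Kuratowski's function. Induction on~$k$ gives the following.

\begin{proposition}\label{prop.affine}
Let $s'=s\lambda_1\ldots\lambda_k$ and $\alpha=\sum_{l\le k}e_l2^{-l}$. If
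$s'$ follows $r$ from~$s$, then $f_{s,r}=\alpha+2^{-k}f_{s',r}$ on~$Y_{s'}$.
Otherwise $f_{s,r}$ is constant on~$Y_{s'}$. In both cases its oscillation on
$Y_{s'}$ is at most~$2^{-k}$.\qed
\end{proposition}

\begin{proposition}\label{prop.monotone}
If $r\le r'$ then $f_{s,r}\le f_{s,r'}$.
\end{proposition}

\begin{proof}
Let $d$ be the supremum of $f_{s,r}(y)-f_{s,r'}(y)$ over all $s$, all
$y\in Y_s$ and all $r\le r'$. On $P_s$ the difference is at most~$0$. Let
$y\in Y_{s\lambda}$. If $r$ and $r'$ both lie in $[u]$, the difference is at
most~$d/2$. If not, then $r<[u]$ or $r'>[u]$, and the difference is at
most~$0$. So $d\le\max\{0,d/2\}$, and $d\le0$.
\end{proof}

\section{Making a normal Moore space}\label{sec.Y}

We give $Y$ the coarsest topology in which every $Y_s$ is clopen and every
$f_{s,r}$ is continuous. These sets and functions separate points, so $Y$ is a
Tychonoff space.

\subsection{Neighbourhoods}

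For $(s,r)\in P$ and $n\ge1$ define
$$
N_n(s,r)=\{(s,r)\}\cup
\bigcup_{\lambda=(u,e,i),\ |u|\ge n}
\bigl\{y\in Y_{s\lambda}:|f_{s,r}(y)-\half|<2^{-n}\bigr\}.
$$
Only labels with $u\subseteq r$ contribute to the union. Thus $N_n(s,r)$ is
obtained from $\{y\in Y_s:|f_{s,r}(y)-\half|<2^{-n}\}$ by removing finitely
many clopen sets, and so it is open. It meets $P_s$ in $(s,r)$ only.

\begin{proposition}\label{prop.bases}
The sets $Y_{x\restr m}$ form a local base at $x\in G$. The sets $N_n(s,r)$
form a local base at~$(s,r)$.
\end{proposition}

\begin{proof}
The first claim follows from the bound on the oscillation in
Proposition~\ref{prop.affine}. For the second, note that every $Y_{s'}$
contains or misses $N_n(s,r)$ when $n$ is large. So we need only consider the
functions $f_{s',q}$ with $s'\subseteq s$, and by
Proposition~\ref{prop.affine} only those with $s'=s$. The oscillation of
$f_{s,r}$ on $N_n(s,r)$ tends to~$0$. If $q\ne r$, then $f_{s,q}$ is constant
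on $N_n(s,r)$ as soon as $q\restr n\ne r\restr n$: its value is $0$ if $q<r$
and $1$ if $q>r$.
\end{proof}

The last sentence of this proof says that different parameters do not
interfere. Note also that $G$ carries the product topology of
$\Lambda^\omega$.

\begin{proposition}\label{prop.discrete}
For each shape, the sets $Y_s$ with $s$ of that shape form a discrete family,
and the union of the corresponding sets $P_s$ is closed and discrete.
\end{proposition}

\begin{proof}
Let the shape have length~$k$. The sets $Y_{s'}$ with $|s'|=k$ are open and
pairwise disjoint. A point outside their union is of the form $(s',r)$ with
$|s'|<k$. If $n$ exceeds all lengths occurring in the shape, then $N_n(s',r)$
misses every $Y_s$ of that shape. Finally,
$P_s=Y_s\setminus\bigcup_\lambda Y_{s\lambda}$ is closed and discrete.
\end{proof}

\subsection{A development}

For $n\ge1$ consider the open cover
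$$
\mathcal G_n=\{Y_s:|s|=n\}\cup\{N_n(s,r):|s|<n,\ r\in Q\}.
$$
If $n$ exceeds $|s|$ and the length of every $u$ occurring in~$s$, then the
only member of $\mathcal G_n$ that contains $(s,r)$ is $N_n(s,r)$. If $x\in G$
and $n$ exceeds $m$ and the length of every $u$ occurring in $x\restr m$, then
every member of $\mathcal G_n$ that contains $x$ lies in~$Y_{x\restr m}$. So
$Y$ is a Moore space.

\subsection{Normality}

The next proposition is where monotonicity is needed. Its point is that $W$
does not depend on~$r$.

\begin{proposition}\label{prop.cushion}
Let $s\in T$, $n\ge1$ and $p\in Y\setminus P_s$. Then $p$ has a
neighbourhood~$W$ such that, for every $r\in Q$, if $W$ meets $N_{n+2}(s,r)$
then $p\in N_n(s,r)$.
\end{proposition}

\begin{proof}
If $p\notin Y_s$, take $W=Y\setminus Y_s$. Otherwise $p\in Y_{s\lambda}$ for
some~$\lambda$, and we shall take $W\subseteq Y_{s\lambda}$. It then suffices
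to ensure that
$$
y\in W\text{ and }|f_{s,r}(y)-\half|<2^{-n-2}
\quad\text{imply}\quad |f_{s,r}(p)-\half|<2^{-n}.
$$
If $p\in G$, then $W=Y_{p\restr(|s|+n+2)}$ works by
Proposition~\ref{prop.affine}.

Let $p=(s',q)$ with $k=|s'|-|s|\ge1$, and take $W=N_{n+2}(s',q)$. Let $y$ and
$r$ satisfy the hypothesis of the implication. We may assume that $f_{s,r}$ is
not constant on $Y_{s'}$, so that $f_{s,r}=\alpha+2^{-k}f_{s',r}$ there. If
$r=q$, then $f_{s,r}(p)$ and $f_{s,r}(y)$ differ by less than $2^{-n-2}$ and
we are done. Assume $r\ne q$. The dyadic interval $[\alpha,\alpha+2^{-k}]$
lies on one side of~$\half$.

\emph{Case 1: $\alpha\ge\half$.} If $r<q$, then
$\half\le f_{s,r}(p)=\alpha\le f_{s,r}(y)$ and we are done. If $r>q$, then
$f_{s',r}(y)\ge f_{s',q}(y)>\frac14$ by Proposition~\ref{prop.monotone}.
Therefore
$$
0\le f_{s,r}(p)-\half=(\alpha-\half)+2^{-k}
\le4\bigl(f_{s,r}(y)-\half\bigr)<2^{-n}.
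$$

\emph{Case 2: $\alpha+2^{-k}\le\half$.} If $r>q$, then
$f_{s,r}(y)\le\alpha+2^{-k}=f_{s,r}(p)\le\half$ and we are done. If $r<q$,
then $f_{s',r}(y)\le f_{s',q}(y)<\frac34$. Therefore
\[
0\le\half-f_{s,r}(p)=(\half-\alpha-2^{-k})+2^{-k}
\le4\bigl(\half-f_{s,r}(y)\bigr)<2^{-n}.\qedhere
\]
\end{proof}

\begin{proposition}
The space $Y$ is perfectly normal.
\end{proposition}

\begin{proof}
It suffices to write every open set $O$ as a countable union of open sets
whose closures lie in~$O$; see \cite[Section~1.5]{EngG}.

For $s\in T$ and $n\ge1$ write $\{r\in Q:N_n(s,r)\subseteq O\}$ as a union of
sets $F(s,n,m)$, $m\in\omega$, that are closed in~$Q$. Put
$$
W(s,n,m)=\bigcup\{N_{n+2}(s,r):r\in F(s,n,m)\}.
$$
We claim that every point $p$ in the closure of $W(s,n,m)$ lies in~$O$. If
$p\notin P_s$, this follows from Proposition~\ref{prop.cushion}. Let
$p=(s,q)$. If $q\notin F(s,n,m)$, then some cylinder $[q\restr l]$ with
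$l\ge1$ misses $F(s,n,m)$, and then $N_l(s,q)$ misses $W(s,n,m)$. So
$q\in F(s,n,m)$ and $p\in O$.

For each shape and all $n$ and $m$, take the union of the sets $W(s,n,m)$ with
$s$ of that shape. For each shape, take also the union of the sets
$Y_s\subseteq O$ with $s$ of that shape. These countably many open sets
cover~$O$. By Proposition~\ref{prop.discrete} their closures lie in~$O$.
\end{proof}

\section{The plan}\label{sec.plan}

We obtain the example by replacing each point of $P$ by an arc. Put
$I_\emptyset=[0,1]$. If $I_s=[c,c+\ell]$ and $\lambda=(u,e,i)$, put
$$
I_{s\lambda}=\bigl[c+\tfrac i4\ell,\ c+\tfrac{i+2}4\ell\bigr].
$$
Then $I_s$ has length $2^{-|s|}$. Every subinterval of $I_s$ of length at most
$2^{-|s|-2}$ lies in one of these three intervals. Our space is
$$
X=\{\orpr yt\in Y\times[0,1]:t\in I_s\text{ whenever }y\in Y_s\}.
$$
It is closed in $Y\times[0,1]$, so by (F3) it is a normal Moore space. In
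particular it is perfectly normal.

Let $\pi:X\to Y$ be the projection. The fibre over $(s,r)$ is the arc
$A(s,r)=\{(s,r)\}\times I_s$. The fibre over $x\in G$ is a single point
$\orpr x{\theta(x)}$. The sets $\pi^{-1}[Y_{x\restr m}]$ form a local base at
this point, the function $\theta$ is continuous, and $\pi^{-1}[G]$ is
homeomorphic to~$\Lambda^\omega$.

The set $\pi^{-1}[G]$ is dense. Indeed, given $\orpr{(s,r)}t\in X$ and $n$,
let $x=s\lambda_1\lambda_2\ldots$, where $u_l=r\restr n$ for all~$l$, where
$e_1=1$ and $e_l=0$ for $l>1$, and where the $i_l$ are chosen so that
$\theta(x)=t$. Then $f_{s,r}(x)=\half$, so $x\in N_n(s,r)$. Consequently $X$
is separable if $\kappa=\omega$.

Two statements remain to be proved.
\begin{itemize}
\item[(A)] Let $U$ and $V$ be disjoint open subsets of~$X$. Suppose that for
some $s_0\in T$ the set of those $r\in Q$ for which $A(s_0,r)$ meets both $U$
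and $V$ is not $\sigma$-discrete. Then
$\ind\bigl(X\setminus(U\cup V)\bigr)\ge1$.
\item[(B)] $\dim X\le1$.
\end{itemize}
As $X$ contains arcs, (B) gives $\dim X=1$. We now check that (A) gives the
rest of the Theorem.

\subsection*{The upper bound for the inductive dimensions}

By Proposition~\ref{prop.discrete} the set $\pi^{-1}[P]$ is a countable union
of closed subspaces, each of which is a topological sum of arcs. So
$\Ind\pi^{-1}[P]=1$ by~(F1). Since $\Ind\pi^{-1}[G]=0$, another application of
(F1) gives $\ind X\le\Ind X\le2$.

\subsection*{The lower bound}

Fix $q\in Q$. Let $U$ be any open neighbourhood of $\orpr{(\emptyset,q)}0$
that is contained in $Y\times[0,\frac14)$, and put $V=X\setminus\cl U$. Choose
$n$ such that $X\cap\bigl(N_n(\emptyset,q)\times\{0\}\bigr)\subseteq U$. For
$e\in\{0,1\}$ let $s^e$ consist of the single label $(q\restr n,e,0)$, so that
$I_{s^e}=[0,\half]$.

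If $r>q$ then $f_{\emptyset,q}(s^1,r)=\half$, so
$(s^1,r)\in N_n(\emptyset,q)$. Hence $A(s^1,r)$ has one end in $U$ and the
other in~$V$. The same holds for $A(s^0,r)$ if $r<q$. At least one of the sets
$\{r\in Q:r>q\}$ and $\{r\in Q:r<q\}$ is not $\sigma$-discrete. So (A) yields
$\ind\Fr U\ge1$, and therefore $\ind X\ge2$.

\section{The execution}\label{sec.execution}

We prove (A). Let $U$, $V$ and $s_0$ be as in that statement, and put
$S=X\setminus(U\cup V)$. Assume, for a contradiction, that $\ind S\le0$. Then
$S$ contains no arc. In this section `follows' means `follows from~$s_0$'.

\subsection{Choosing the parameter}

For $s\in T$, rational numbers $a,b\in I_s$ and $n\ge1$, let $R(s,a,b,n)$ be
the set of those $q\in Q$ for which
$$
X\cap\bigl(N_n(s,q)\times\{a\}\bigr)\subseteq U
\quad\text{and}\quad
X\cap\bigl(N_n(s,q)\times\{b\}\bigr)\subseteq V.
$$
Call $r\in Q$ \emph{exceptional} if there are an $s$ that follows~$r$ and
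$a$, $b$, $n$ and $m$ such that $r$ is the least or the greatest element of
$R(s,a,b,n)\cap[r\restr m]$.

\begin{proposition}
The set of exceptional points is $\sigma$-discrete.
\end{proposition}

\begin{proof}
Fix $a$, $b$, $n$, $m$ and the shape of~$s$; there are countably many choices.
Let $M$ exceed $m$ and all lengths occurring in the shape. Then $r\restr M$
determines both $[r\restr m]$ and the unique $s$ of that shape, if any, that
follows~$r$. So every cylinder of length $M$ contains at most two points that
are exceptional for these data, and such points form a discrete set.
\end{proof}

For the rest of this section we fix a non-exceptional $r$ such that $A(s_0,r)$
meets both $U$ and~$V$.

\subsection{Passing to successors}

Call a pair $(s,J)$ \emph{good} if $s$ follows~$r$ and $J\subseteq I_s$ is a
closed interval with rational end points $a$ and $b$, in either order, such
that $\orpr{(s,r)}a\in U$ and $\orpr{(s,r)}b\in V$. By the choice of $r$ there
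is a good pair $(s_0,J_0)$.

\begin{proposition}\label{prop.step}
For every good pair $(s,J)$ there is $t\in J$ with the following properties.
\begin{enumerate}
\item The point $\orpr{(s,r)}t$ belongs to $S$.
\item For all $\eta>0$, $n\ge1$ and $e\in\{0,1\}$ there is a good pair
$(s\lambda,J')$ such that $\lambda=(u,e,i)$ with $|u|\ge n$, and
$J'\subseteq J\cap(t-\eta,t+\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $J_U=\{t\in J:\orpr{(s,r)}t\in U\}$ and
$J_V=\{t\in J:\orpr{(s,r)}t\in V\}$ are non-empty and open in~$J$. Their union
is dense in $J$, because $S$ contains no arc. As $J$ is connected, their
closures have a common point~$t$. This point satisfies~(1).

Given $\eta$, $n$ and $e$, choose rational numbers $a\in J_U$ and $b\in J_V$
within $\min\{\eta,2^{-|s|-3}\}$ of~$t$, and let $J'$ be the closed interval
between them. Take $n'$ with $r\in R(s,a,b,n')$, and let $j=\max\{n,n'\}$.
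Let $\lambda=(r\restr j,e,i)$, where $i$ is chosen so that
$J'\subseteq I_{s\lambda}$.

Because $r$ is not exceptional, the set $R(s,a,b,n')\cap[r\restr j]$ contains
points $q_1<r$ and $q_0>r$. We have $f_{s\lambda,q_1}(s\lambda,r)=0$ and
$f_{s\lambda,q_0}(s\lambda,r)=1$. For either value of $e$ this gives
$f_{s,q_e}(s\lambda,r)=\half$, and hence $(s\lambda,r)\in N_{n'}(s,q_e)$. It
follows that $\orpr{(s\lambda,r)}a\in U$ and $\orpr{(s\lambda,r)}b\in V$. So
$(s\lambda,J')$ is good.
\end{proof}

For a good pair $(s,J)$ and $\delta>0$ we define its \emph{bottom} and its
\emph{top} by
\begin{align*}
S^-(s,J,\delta)&=\{\orpr yt\in S:y\in Y_s,\ t\in J,\ f_{s,r}(y)<\delta\},\\
S^+(s,J,\delta)&=\{\orpr yt\in S:y\in Y_s,\ t\in J,\ f_{s,r}(y)>1-\delta\}.
\end{align*}
Both sets are non-empty. Indeed, $k$ applications of
Proposition~\ref{prop.step}(2) with $e=0$, followed by~(1), give a point
$\orpr yt\in S$ with $y\in Y_s$, $t\in J$ and $f_{s,r}(y)=2^{-k-1}$. With
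$e=1$ we get $f_{s,r}(y)=1-2^{-k-1}$.

\subsection{Bisection}

What follows is the usual argument that Kuratowski's graph is not
zero-dimensional, carried out inside~$S$.

Let $z_0=\orpr{(s_0,r)}{t_0}$ be the point that Proposition~\ref{prop.step}
assigns to $(s_0,J_0)$. As $\ind S\le0$, there is a clopen subset $H$ of $S$
with
$$
z_0\in H\subseteq\{\orpr yt:y\in Y_{s_0},\ f_{s_0,r}(y)<\tfrac34\}.
$$
We call $H$ and $S\setminus H$ the two \emph{sides}; both are closed in~$X$.
A triple $(s,J,\delta)$ is \emph{split} if $(s,J)$ is good, its bottom lies in
one side and its top lies in the other.

\subsubsection*{There is a split triple}

Choose $n$ and $\eta$ such that
$S\cap\bigl(N_n(s_0,r)\times(t_0-\eta,t_0+\eta)\bigr)\subseteq H$. Apply
Proposition~\ref{prop.step}(2) with $e=1$ to get a good pair $(s_1,J_1)$, and
put $\delta_1=2^{-n}$. On $Y_{s_1}$ we have $f_{s_0,r}=\half(1+f_{s_1,r})$. So
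the bottom of $(s_1,J_1,\delta_1)$ lies in
$N_n(s_0,r)\times(t_0-\eta,t_0+\eta)$, and hence in~$H$. On its top we have
$f_{s_0,r}>\frac34$, so the top misses~$H$.

\subsubsection*{Every split triple has a split successor}

Let $(s,J,\delta)$ be split, and let $z=\orpr{(s,r)}t$ be given by
Proposition~\ref{prop.step}. Choose $n$ and $\eta$ such that $2^{-n}\le\delta$
and the set
$$
Z=S\cap\bigl(N_n(s,r)\times(t-\eta,t+\eta)\bigr)
$$
lies in the same side as~$z$. Let $e=1$ if this side contains
$S^-(s,J,\delta)$, and let $e=0$ otherwise. Take $(s\lambda,J')$ as in
Proposition~\ref{prop.step}(2), and put $\delta'=2^{-n}$. On $Y_{s\lambda}$ we
have $f_{s,r}=\half(e+f_{s\lambda,r})$. Therefore
\begin{align*}
S^-(s\lambda,J',\delta')&\subseteq Z,&
S^+(s\lambda,J',\delta')&\subseteq S^+(s,J,\delta)&&\text{if }e=1,\\
S^+(s\lambda,J',\delta')&\subseteq Z,&
S^-(s\lambda,J',\delta')&\subseteq S^-(s,J,\delta)&&\text{if }e=0.
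\end{align*}
In both cases $(s\lambda,J',\delta')$ is split.

\subsubsection*{The contradiction}

We obtain split triples $(s_k,J_k,\delta_k)$, $k\ge1$, in which each $s_{k+1}$
extends $s_k$ by one label. Let $x=\bigcup_ks_k\in G$. Tops and bottoms are
non-empty, so every $\pi^{-1}[Y_{s_k}]$ meets both sides. These sets form a
local base at $\orpr x{\theta(x)}$, and both sides are closed. So this point
belongs to $H$ and to $S\setminus H$, which is impossible. This proves~(A).

\section{The covering dimension}\label{sec.dim}

We prove (B). The argument resembles Va\u{\i}n\v{s}te\u{\i}n's refinement of
the theorem on dimension-lowering maps (see~\cite{EngD}): the fibres of $\pi$
are non-trivial only over a zero-dimensional set. Since $Y$ is not
paracompact, we give a direct proof.

Let $(A_1,B_1)$ and $(A_2,B_2)$ be pairs of disjoint closed subsets of~$X$.
For $A\subseteq X$ and $y\in Y$ write $A(y)=\{t:\orpr yt\in A\}$.

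\subsection{Cutting up $Y$}

Enumerate as $(D_k,E_k)$, $k\in\omega$, all pairs of finite unions of bounded
open intervals with rational end points for which $\cl D_k\cap\cl E_k$ is
empty. Choose $\delta_k>0$ such that the closed $\delta_k$-neighbourhoods
$D_k^+$ and $E_k^+$ of these two sets are disjoint.

Let $j\in\{1,2\}$. The projection $Y\times[0,1]\to Y$ is closed, so the sets
$$
\{y\in Y:A_j(y)\subseteq D_k\text{ and }B_j(y)\subseteq E_k\},
\qquad k\in\omega,
$$
form an open cover of~$Y$. By (F3) this cover has a locally finite open
shrinking $\{O^j_k\}_k$, which in turn has a closed shrinking $\{C^j_k\}_k$.

By Proposition~\ref{prop.discrete} and (F1) we have $\Ind P=0$. So there are
open sets $H^1_k$ with $C^1_k\subseteq H^1_k\subseteq\cl H^1_k\subseteq O^1_k$
whose boundaries miss~$P$. The set $L_1=\bigcup_k\Fr H^1_k$ is closed in $Y$
and contained in~$G$. Hence $\Ind(P\cup L_1)=0$, again by~(F1). So we can
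choose open sets $H^2_k$ in the same manner, with boundaries that miss
$P\cup L_1$. Then $L_2=\bigcup_k\Fr H^2_k$ is closed, contained in $G$ and
disjoint from~$L_1$.

For each $j$ the open sets $W^j_k=H^j_k\setminus\bigcup_{l<k}\cl H^j_l$ are
pairwise disjoint, and they cover $Y\setminus L_j$.

\subsection{Shifting the arcs}

Take continuous functions $h^j_k:Y\to[0,1]$ that equal $1$ on $\cl H^j_k$ and
vanish outside~$O^j_k$. Then
$$
\epsilon=\Bigl(1+\sum_{j,k}h^j_k/\delta_k\Bigr)^{-1}
$$
is continuous and positive, and $\epsilon\le\delta_k$ on~$W^j_k$.

The set $L=L_1\cup L_2$ is a subspace of $\Lambda^\omega$, so each of its open
covers has a disjoint open refinement. Hence there is a locally constant
function $c$ on $L$, with irrational values, such that $|c-\theta|<\epsilon$
on~$L$. Extend $(c-\theta)/\epsilon$ to a continuous function $Y\to[-1,1]$ and
multiply it by~$\epsilon$. The result is a continuous function $\psi$ on $Y$
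with $|\psi|\le\epsilon$, such that $t+\psi(y)$ is irrational whenever
$\orpr yt\in X$ and $y\in L$.

\subsection{The partitions}

Let $\mathbb Q_1$ and $\mathbb Q_2$ be disjoint dense sets of rational
numbers. Let $K^j_k$ be a finite union of closed intervals with end points
in~$\mathbb Q_j$ that contains $D_k^+$ and misses~$E_k^+$. Define
\begin{align*}
U_j&=\bigcup_k\{\orpr yt\in X:y\in W^j_k,\
      t+\psi(y)\in\operatorname{int}K^j_k\},\\
V_j&=\bigcup_k\{\orpr yt\in X:y\in W^j_k,\ t+\psi(y)\notin K^j_k\}.
\end{align*}
The sets $U_j$ and $V_j$ are open and disjoint. Because $|\psi|\le\delta_k$ on
$W^j_k$, we have $U_j\cap B_j=V_j\cap A_j=\emptyset$.

If $\orpr yt\in X\setminus(U_j\cup V_j)$, then $y\in L_j$ or
$t+\psi(y)\in\mathbb Q_j$. This cannot happen for both values of~$j$: the sets
$L_j$ are disjoint, the sets $\mathbb Q_j$ are disjoint, and $t+\psi(y)$ is
irrational when $y\in L$. So $\{U_1,V_1,U_2,V_2\}$ covers~$X$.

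Let $\{U_1',V_1',U_2',V_2'\}$ be a closed shrinking of this cover. For each
$j$ the closed sets $A_j\cup U_j'$ and $B_j\cup V_j'$ are disjoint; choose a
partition between them. It is a partition between $A_j$ and $B_j$ that misses
$U_j'\cup V_j'$, so the two partitions are disjoint. By (F2) we have
$\dim X\le1$. This completes the proof of the Theorem.

\section{The set-theoretic consequences}

We prove the three parts of the Corollary.

\subsection{Separable spaces}

An uncountable $Q$-set is not $\sigma$-discrete, so it yields a separable
example by the Theorem. Conversely, a separable normal Moore space with
$\dim\ne\Ind$ is not metrizable. Heath~\cite{Heath} proved that the existence
of a separable normal non-metrizable Moore space implies the existence of an
uncountable $Q$-set. Under Martin's Axiom for $\sigma$-centered partial orders
every set of reals of cardinality less than $\mathfrak c$ is a $Q$-set;
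see~\cite{Miller}.

\subsection{An example with GCH}

Shelah~\cite{Shelah} proved that GCH is consistent with the following
statement. There are a stationary set $\Sigma$ of countable limit ordinals
and, for each $\delta\in\Sigma$, an increasing sequence
$\eta_\delta:\omega\to\delta$ cofinal in~$\delta$, such that for every
$c:\Sigma\to2$ there is $h:\omega_1\to2$ for which every $\delta\in\Sigma$
satisfies $h(\eta_\delta(n))=c(\delta)$ for all but finitely many~$n$.

As is well known, $Q=\{\eta_\delta:\delta\in\Sigma\}\subseteq\omega_1^\omega$
then satisfies the hypothesis of the Theorem. Indeed, the set
$$
\{\eta_\delta:c(\delta)=1\}
=\bigcup_m\{\eta\in Q:h(\eta(n))=1\text{ for all }n\ge m\}
$$
is an $F_\sigma$-set. If $Q$ were $\sigma$-discrete, then for some $n$ the map
$\delta\mapsto\eta_\delta\restr n$ would be injective on a stationary set,
contrary to the Pressing Down Lemma.

\subsection{Independence}

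Nyikos~\cite{Nyikos} showed that the Product Measure Extension Axiom makes all
normal Moore spaces metrizable. By a theorem of Kunen, discussed in that
paper, this axiom is consistent if the existence of a strongly compact
cardinal is. Under it, $\dim=\Ind$ holds for all normal Moore spaces. Together
with either of the previous parts this proves~(3).

\subsection{What is left open}

Fleissner~\cite{Fleissner} constructed a normal non-metrizable Moore space
from the Continuum Hypothesis alone. Our construction does not apply to his
space, and we do not know whether the equality $\dim=\Ind$ for normal Moore
spaces implies that they are all metrizable. Nor do we know whether a normal
Moore space can have $\dim=1$ and $\Ind\ge3$.

\begin{thebibliography}{99}

\bibitem{Bing} R.~H. Bing, \emph{Metrization of topological spaces},
Canad. J. Math. \textbf{3} (1951), 175--186.

\bibitem{Ch} M.~G. Charalambous, \emph{Resolving a question of
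Arkhangel$'$ski\u{\i}'s}, Fund. Math. \textbf{192} (2006), 67--76.

\bibitem{DW} G.~Delistathis and S.~Watson, \emph{A regular space with a
countable network and different dimensions}, Trans. Amer. Math. Soc.
\textbf{352} (2000), 4095--4111.

\bibitem{DH} A.~Dow and K.~P. Hart, \emph{Cosmic dimensions},
arXiv:math/0509097.

\bibitem{EngG} R.~Engelking, \emph{General Topology}, Heldermann, Berlin,
1989.

\bibitem{EngD} R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite},
Heldermann, Lemgo, 1995.

\bibitem{Fleissner} W.~G. Fleissner, \emph{Normal nonmetrizable Moore space
from continuum hypothesis or nonexistence of inner models with measurable
cardinals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{79} (1982), 1371--1372.

\bibitem{Heath} R.~W. Heath, \emph{Screenability, pointwise paracompactness,
and metrization of Moore spaces}, Canad. J. Math. \textbf{16} (1964),
763--770.

\bibitem{Ku} K.~Kuratowski, \emph{Une application des images de fonctions \`a
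la construction de certains ensembles singuliers}, Mathematica (Cluj)
\textbf{6} (1932), 120--123.

\bibitem{Leibo} I.~M. Leibo, \emph{Coincidence of dimensions for stratifiable
spaces}, arXiv:2608.21257 (2026).

\bibitem{Miller} A.~W. Miller, \emph{Special subsets of the real line},
Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 201--233.

\bibitem{Nyikos} P.~J. Nyikos, \emph{A provisional solution to the normal
Moore space problem}, Proc. Amer. Math. Soc. \textbf{78} (1980), 429--435.

\bibitem{Roy} P.~Roy, \emph{Nonequality of dimensions for metric spaces},
Trans. Amer. Math. Soc. \textbf{134} (1968), 117--132.

\bibitem{Shelah} S.~Shelah, \emph{Whitehead groups may be not free, even
assuming CH, I}, Israel J. Math. \textbf{28} (1977), 193--204.

\end{thebibliography}

\end{document}
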